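\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{{\bf Additive and Optimal $\chi$-Bounds for ($P_t$, diamond)-Free Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $P_t$ denote the $t$-vertex path and $K_n-e$ the $n$-vertex complete graph with one edge deleted; $K_4-e$ is the diamond. Cameron, Huang and Merkel proved that ($P_6$, diamond)-free graphs satisfy $\chi\le\omega+3$, and Lan and Wang recently extended this to $P_7$. We show that an additive bound holds for paths of every length: each ($P_t$, diamond)-free graph $G$ satisfies $\chi(G)\le\omega(G)+20t^3$. This answers a question of Lan and Wang. An additive bound also holds with $K_n-e$ in place of the diamond. We then determine when the additive term can be dropped. For $n\ge4$, the $(F,K_n-e)$-free graphs satisfy $\chi\le\max\{c,\omega\}$ for some constant $c$ if and only if every component of $F$ is a path on at most eight vertices. This solves a problem of Ju and Huang. In particular, ($P_8$, diamond)-free graphs of large clique number have $\chi=\omega$, and this fails for $P_9$.
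\end{abstract}

\section{Introduction}

We consider finite graphs without loops or parallel edges. A graph $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and is \emph{$H$-free} otherwise. It is \emph{$(H_1,H_2)$-free} if it contains neither $H_1$ nor $H_2$. We write $P_t$ for the path with $t$ vertices, $K_n$ for the complete graph with $n$ vertices, and $K_n-e$ for $K_n$ with one edge deleted. The \emph{diamond} is $K_4-e$, so a diamond-free graph is $(K_n-e)$-free for all $n\ge4$. Disjoint union is denoted by $+$, and $mH$ consists of $m$ disjoint copies of $H$. The chromatic number and the clique number of $G$ are $\chi(G)$ and $\omega(G)$.

A hereditary class of graphs is \emph{$\chi$-bounded} if $\chi$ is bounded on the class by a function of $\omega$. Gy\'arf\'as \cite{Gy87} introduced this notion and gave an exponential bound for $P_t$-free graphs. A polynomial bound is now known for $t=5$ \cite{Ng25}, and a quasi-polynomial one for $t=6$ \cite{HZZ26}.

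Much more can be said once the diamond is excluded too. Schiermeyer and Randerath \cite{SR19} gave the linear bound $(t-2)(\omega-1)$ for ($P_t$, diamond)-free graphs with $\omega\ge2$. For short paths the coefficient of $\omega$ can be lowered to one. Cameron, Huang and Merkel \cite{CHM21} proved that ($P_6$, diamond)-free graphs satisfy $\chi\le\omega+3$, with equality for the complement of the Schl\"afli graph. Goedgebeur, Huang, Ju and Merkel \cite{GHJM23} sharpened this to the tight bound $\chi\le\max\{6,\omega\}$. Very recently Lan and Wang \cite{LW26} proved $\chi\le\omega+3$ for ($P_7$, diamond)-free graphs, answering a question of Schiermeyer. They asked the following.

\medskip
$\bullet$ For each $t\ge8$, is $\chi-\omega$ bounded on the class of ($P_t$, diamond)-free graphs?
\medskip

Bounds of the stronger form found in \cite{GHJM23} have been studied in their own right. Ju and Huang \cite{JH24} call a class \emph{near optimal colourable} if there is a constant $c$ such that all its members satisfy $\chi\le\max\{c,\omega\}$. They classified the classes of $(H_1,H_2)$-free graphs with this property, apart from instances of the Gy\'arf\'as--Sumner conjecture and the following problem.

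\medskip
$\bullet$ For which forests $F$ and integers $n\ge4$ is the class of $(F,K_n-e)$-free graphs near optimal colourable?
\medskip

\noindent The answer is negative if $F$ contains the claw $K_{1,3}$ \cite{JH25}. It is positive for $F=2P_2$ and all $n$ \cite{JH24}, for $F=P_5$ and $n=5$ \cite{CK23}, and for $n=4$ when $F$ is $P_6$ \cite{GHJM23}, $P_2+P_4$ \cite{AKH25}, or one of $P_1+2P_2$, $2P_1+P_3$ and $3P_1+P_2$ \cite{ACK25}. The cases $F=P_7$ and $F=5P_1$ with $n=4$ are listed as open in \cite{ACK25}.

\subsection*{Our Contributions}

We answer both questions. First, we prove that every ($P_t$, diamond)-free graph $G$ satisfies
\[
\chi(G)\le\omega(G)+20t^3,
\]
and that $\chi-\omega$ is bounded on $(P_t,K_n-e)$-free graphs for all $t$ and $n$ (Theorem~\ref{thm:additive}). The additive term has to grow with $t$, however large $\omega$ is (Theorem~\ref{thm:lower}).

Second, we prove that for $n\ge4$ the class of $(F,K_n-e)$-free graphs is near optimal colourable if and only if every component of $F$ is a path on at most eight vertices (Theorem~\ref{thm:near}). So for large clique number the bound $\omega+3$ of \cite{CHM21,LW26} improves to $\omega$, even with $P_8$ in place of $P_6$ or $P_7$ and with $K_n-e$ in place of the diamond. The path $P_8$ cannot be replaced by $P_9$. Our constants are large, and for $t\le7$ and small $\omega$ the bounds of \cite{GHJM23,LW26} remain better.

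Lemmas~\ref{lem:levels} and~\ref{lem:orient} adapt the path argument of Gy\'arf\'as \cite{Gy87}. The construction in Theorem~\ref{thm:lower} is a variant of the twincut graphs of Bonnet, Bourneuf, Duron, Geniet, Thomass\'e and Trotignon \cite{BBDGTT23}.

Section~\ref{sec:pre} collects the tools we need, and Section~\ref{sec:structure} describes how the large cliques of a $(P_t,K_n-e)$-free graph are arranged. The two questions are answered in Sections~\ref{sec:additive} and~\ref{sec:near}. Section~\ref{sec:conclude} lists open problems.

\section{Preliminaries}\label{sec:pre}

Undefined terms, as well as the theorems of Hall and K\H{o}nig on bipartite matchings, can be found in \cite{BM08}. We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. A vertex is \emph{complete} to a set if it is adjacent to all its members, and two disjoint sets are \emph{anti-complete} if no edge joins them. We often identify a vertex set with the subgraph it induces. Maximal cliques are maximal under inclusion. We use three known results.

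\begin{theorem}[\cite{Gy87}]\label{thm:Gy}
For $t\ge2$, every $P_t$-free graph $G$ satisfies $\chi(G)\le(t-1)^{\omega(G)-1}$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 9]{SR19}}]\label{thm:SR}
For $t\ge4$, every connected ($P_t$, diamond)-free graph $G$ with $\omega(G)\ge2$ satisfies $\chi(G)\le(t-2)(\omega(G)-1)$.
\end{theorem}

\begin{theorem}[\cite{GRS82}]\label{thm:GRS}
For all positive integers $t$ and $a$ there is an integer $\ell$ such that every graph with a (not necessarily induced) path on $\ell$ vertices has an induced $P_t$ or a (not necessarily induced) subgraph $K_{a,a}$.
\end{theorem}

Throughout the paper $n\ge4$ and $r:=n-3$. The diamond corresponds to $r=1$.

\begin{lemma}\label{lem:clique}
Let $G$ be $(K_n-e)$-free.
\begin{enumerate}[(a)]
\item A vertex outside a maximal clique $K$ has at most $r$ neighbours in $K$. Hence distinct maximal cliques share at most $r$ vertices.
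\item Let $Q$ be a clique with $|Q|>r$. Then $Q$ and the vertices complete to $Q$ together form a clique, and every other vertex has at most $r$ neighbours in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex $v\notin K$ has a non-neighbour $u\in K$. If $v$ had $n-2$ neighbours in $K$, they would induce $K_n-e$ together with $u$ and $v$. This proves (a). For (b), extend $Q$ to a maximal clique $K$. By (a), every vertex with more than $r$ neighbours in $Q$ belongs to $K$.
\end{proof}

\section{Structure of $(P_t,K_n-e)$-Free Graphs}\label{sec:structure}

In this section $t\ge4$ and $G$ is a $(P_t,K_n-e)$-free graph. Let $s=t-2$ if $n=4$, and $s=rt^2$ if $n\ge5$. We first show that the maximal cliques of $G$ become disjoint after a bounded number of vertices is removed from each.

\begin{lemma}\label{lem:tails}
Each maximal clique of $G$ can be partitioned into two possibly empty sets, its \emph{head} and its \emph{tail}, so that every head has at most $s$ vertices and the tails of distinct maximal cliques are disjoint.
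\end{lemma}

\begin{proof}
Start with $X=V(G)$, with $\mathcal K$ the set of all maximal cliques, and with all tails empty. Apply the following operations for as long as possible.
\begin{itemize}
\item If some $v\in X$ lies in at most one member of $\mathcal K$, delete $v$ from $X$, and add $v$ to the tail of that member if it exists.
\item If some $K\in\mathcal K$ has $|K\cap X|\le s$, delete $K$ from $\mathcal K$, and let $K\cap X$ be its head.
\end{itemize}
No vertex is added to two tails, and when $K$ is deleted its tail is $K\setminus X$. So we are done if $\mathcal K$ becomes empty. Suppose it does not. Then at the end every member of $\mathcal K$ has more than $s$ vertices in $X$, and every vertex of $X$ lies in at least two members of $\mathcal K$. We find an induced $P_t$.

Suppose first that $n=4$. The set $X$ contains an edge. Let $v_1,\dots,v_j$ be an induced path in $X$ with $2\le j\le t-1$. By Lemma~\ref{lem:clique}(a), some $K\in\mathcal K$ contains $v_j$ but not $v_{j-1}$. Since the path is induced, none of $v_1,\dots,v_{j-1}$ is in $K$. So at most $j-1\le s$ vertices of $K$ have a neighbour among them, and $v_j$ is one of these. Any vertex of $K\cap X$ with no such neighbour extends the path. Repeating this gives a $P_t$.

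Now let $n\ge5$, and let $I=\{(v,K):K\in\mathcal K,\ v\in K\cap X\}$. For each $v\in X$, fix a permutation $\sigma_v$, without fixed points, of the members of $\mathcal K$ containing $v$. Choose $(v_1,K_1)$ uniformly at random from $I$. For $i=1,\dots,t-1$, choose $v_{i+1}$ uniformly from $K_i\cap X$, and put $K_{i+1}=\sigma_{v_{i+1}}(K_i)$.

If $(v_i,K_i)$ is uniform on $I$, then so is $(v_{i+1},K_i)$. Since $(v,K)\mapsto(v,\sigma_v(K))$ is a bijection of $I$, so is $(v_{i+1},K_{i+1})$. Thus every pair $(v_i,K_i)$ is uniform on $I$. In particular, given $K_i$, the vertices $v_i$ and $v_{i+1}$ are independent and uniform on $K_i\cap X$. Consider the following events.
\begin{itemize}
\item For $1\le i\le t-1$, the event that $v_i\in K_{i+1}$. Condition on $K_i$ and $v_{i+1}$. These determine $K_{i+1}$, and $|K_i\cap K_{i+1}|\le r$. So the probability is less than $r/s$.
\item For $1\le i<j\le t-1$, the event that $v_i\notin K_j$ and $v_i$ is adjacent to $v_{j+1}$. Condition on all choices up to $(v_j,K_j)$. By Lemma~\ref{lem:clique}(a), the probability is less than $r/s$.
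\end{itemize}
There are $\binom t2<s/r$ events, so in some outcome none occurs. Take such an outcome and fix $i$. We have $v_i\notin K_{i+1}$. If $v_i\notin K_j$ with $i<j<t$, then $v_i$ is distinct from and non-adjacent to $v_{j+1}$, and hence $v_i\notin K_{j+1}$. By induction, $v_i$ is distinct from and non-adjacent to $v_{i+2},\dots,v_t$. Also $v_i$ and $v_{i+1}$ are distinct vertices of $K_i$. So $v_1,\dots,v_t$ is an induced path, a contradiction.
\end{proof}

Next we show that, apart from a set of bounded chromatic number, $G$ consists of cliques arranged in a bounded number of levels.

\begin{lemma}\label{lem:levels}
There is an integer $d=d(t,n)$ such that $V(G)$ can be partitioned into possibly empty sets $T,L_1,\dots,L_d$ with the following properties.
\begin{enumerate}[(1)]
\item $\chi(T)\le d$.
\item Every component of $L_i$ is a clique. We call these cliques the \emph{pieces} of $L_i$.
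\item If $j<i$, then each piece of $L_i$ has neighbours in at most one piece of $L_j$, and each vertex of $L_i$ has at most $r$ neighbours in $L_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix heads and tails as in Lemma~\ref{lem:tails}. Call $v$ a \emph{parent} of $u$ if some maximal clique has $v$ in its head and $u$ in its tail. Each vertex has at most $s$ parents. Let $K(v)$ be the maximal clique whose tail contains $v$, or any maximal clique containing $v$ if $v$ is in no tail. Put
\[
U(v)=\{u\in N(v)\setminus K(v): v\text{ is not a parent of }u\}.
\]
Let $K$ be a maximal clique. If $v$ is in the head or in the tail of $K$, then $U(v)$ misses the tail of $K$. Otherwise $v$ has at most $r$ neighbours in $K$. In either case $|U(v)\cap K|\le r+s$, and so $\omega(U(v))\le r+s$.

We define induced subgraphs $G=G_1\supseteq G_2\supseteq\cdots$. Each component $C$ of $G_i$ is given a \emph{root}, a vertex of $G$ that belongs to $C$ or has a neighbour in $C$. For $i=1$ the root is any vertex of $C$. Given $G_i$, for each of its components $C$, with root $v$, put $C\cap K(v)$ into $L_i$ and $C\cap U(v)$ into $T_i$. Let $G_{i+1}=G_i-(L_i\cup T_i)$.

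Let $C'\subseteq C$ be a component of $G_{i+1}$. We choose its root in $C\cap N(v)$, as follows. If $v$ has a neighbour in $C'$, take that neighbour. Otherwise $C'\ne C$, because $v\notin C'$ and $v$ is the root of $C$. As $C$ is connected, some vertex of $C\setminus C'$ has a neighbour in $C'$. This vertex is not $v$ and lies in $K(v)\cup U(v)$, so it is adjacent to $v$. We take it as the root.

Let $\ell$ be given by Theorem~\ref{thm:GRS} for $t$ and $a=s+2$. Suppose that $G_\ell$ has a component $C_\ell$. Let $C_i$ be the component of $G_i$ containing $C_\ell$, and let $v_i$ be its root. Then $v_i$ is adjacent to $v_{i+1}$. For $j\ge i+2$ we have $v_j\in C_{j-1}\subseteq C_{i+1}$, so $v_j\notin K(v_i)\cup U(v_i)$. Hence $v_j\ne v_i$, and if the two are adjacent then $v_i$ is a parent of $v_j$. Thus $v_1,\dots,v_\ell$ is a path in which every vertex has at most $s+1$ earlier neighbours. The graph induced by these vertices therefore has no subgraph $K_{s+2,s+2}$. It is also $P_t$-free, contrary to Theorem~\ref{thm:GRS}. So $G_\ell$ has no vertices.

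Let $T=\bigcup_{i<\ell}T_i$. Then $\omega(T)\le\ell(r+s)$, so by Theorem~\ref{thm:Gy} property (1) holds with $d=(t-1)^{\ell(r+s)}\ge\ell$. Property (2) holds since $L_i$ meets each component of $G_i$ in a clique. For (3), a piece $Q$ of $L_i$ lies in one component $C$ of $G_j$, say with root $v$. Its neighbours in $L_j$ all belong to $C\cap K(v)$, and $Q$ is disjoint from $K(v)$. Now (3) follows from Lemma~\ref{lem:clique}(a).
\end{proof}

\section{The Additive $\chi$-Bound}\label{sec:additive}

Our first main result is the following.

\begin{theorem}\label{thm:additive}
Let $t\ge4$ and $n\ge4$.
\begin{enumerate}[(i)]
\item Every ($P_t$, diamond)-free graph $G$ satisfies $\chi(G)\le\omega(G)+20t^3$.
\item There is a constant $c=c(t,n)$ such that every $(P_t,K_n-e)$-free graph $G$ satisfies $\chi(G)\le\omega(G)+c$.
\end{enumerate}
\end{theorem}

Part (ii) will follow at once from Lemma~\ref{lem:levels}. To get the polynomial constant in (i) we avoid Theorem~\ref{thm:GRS}, and instead apply the next lemma to a random induced subgraph.

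\begin{lemma}\label{lem:orient}
Let $H$ be a $P_t$-free graph whose vertex set is partitioned into cliques, called \emph{parts}, so that every vertex has at most one neighbour in each part other than its own. Then there is a set $T_H$, with at most $t-2$ vertices in each part, such that the edges of $H-T_H$ joining distinct parts have an orientation with all out-degrees at most $t-2$.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. We prove by induction on $j$ that if $v\in V(H)$ and every induced path starting at $v$ has at most $j$ vertices, then the conclusion holds with $j-1$ in place of $t-2$. The lemma is the case $j=t-1$. If $j=1$, then $H$ is a single vertex.

Let $j\ge2$, and let $Q$ be the part containing $v$. For each component $C$ of $H-N[v]$, choose $u\in N(v)$ with a neighbour in $C$. An induced path of $H[C\cup\{u\}]$ starting at $u$ can be extended by $v$, so it has at most $j-1$ vertices. Induction gives a set $T_C$ and an orientation for this subgraph, both with the bound $j-2$. Put
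\[
T_H=(N(v)\setminus Q)\cup\bigcup_C(T_C\cap C).
\]
This set misses $Q$. Any other part has at most one vertex in $N[v]$, and its remaining vertices lie in a single component $C$. So it has at most $j-1$ vertices in $T_H$. An edge of $H-T_H$ between distinct parts either lies inside some $C$, where it is already oriented, or joins some $C$ to $Q$. Orient the latter edges towards $Q$. This raises each out-degree by at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Write $\omega=\omega(G)$. For (ii), apply Lemma~\ref{lem:levels} and colour $L_1,\dots,L_d$ greedily in this order. Each vertex has at most $\omega-1+rd$ previously coloured neighbours. With $d$ new colours on $T$ we get $\chi(G)\le\omega+(r+1)d$.

We turn to (i). Apply Lemma~\ref{lem:tails} with $s=t-2$. Partition $V(G)$ into \emph{parts}: the non-empty tails, and a singleton for each vertex in no tail. If a part $Q$ is the tail of $K$, let $h(Q)$ be the head of $K$. For the other parts let $h(Q)=\emptyset$. An edge is \emph{inner} if its ends are in the same part, \emph{vertical} if it joins some part $Q$ to $h(Q)$, and a \emph{cross edge} otherwise.

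Let $p=1/(t-1)$, and mark each part independently with probability $p$. \emph{Keep} a part $Q$ if it is marked and no marked part meets $h(Q)$. Let $H$ be the subgraph induced by the kept parts. If $Q$ is a kept tail and $v\in V(H)\setminus Q$, then $v$ is outside the maximal clique $Q\cup h(Q)$, so it has at most one neighbour in $Q$. Hence Lemma~\ref{lem:orient} applies to $H$. Fix a set $T_H$ for each outcome, and define
\[
T=\{v\in V(G):\Pr(v\in T_H)\ge p^2/20\}.
\]
We colour $T$ and $G-T$ with disjoint sets of colours.

\begin{claim}\label{clm:T}
$\chi(T)\le(t-2)^2(20t-19)$.
\end{claim}

\begin{proof}
A part $Q$ has at most $t-2$ vertices in $T_H$, and none unless it is marked. So $\sum_{v\in Q}\Pr(v\in T_H)\le(t-2)p$, which gives $|T\cap Q|\le20(t-1)(t-2)$. Every clique is contained in the union of a head and a tail, so $\omega(T)\le(t-2)(20t-19)$. The claim follows from Theorem~\ref{thm:SR}.
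\end{proof}

\begin{claim}\label{clm:cross}
Each cross edge of $G-T$ is an edge of $H-T_H$ with probability at least $p^2/30$.
\end{claim}

\begin{proof}
Let $uv$ be such an edge, with $u$ in the part $Q$ and $v$ in the part $Q'$. Then $v\notin Q\cup h(Q)$. If there were a vertex $z\in Q'\cap h(Q)$, then $v$ would have the two neighbours $u$ and $z$ in the maximal clique $Q\cup h(Q)$, contrary to Lemma~\ref{lem:clique}(a). So $Q'$ misses $h(Q)$, and likewise $Q$ misses $h(Q')$.

Thus at most $2(t-2)$ parts meet $h(Q)\cup h(Q')$, and $Q$ and $Q'$ are not among them. Both $Q$ and $Q'$ are therefore kept with probability at least $p^2(1-p)^{2(t-2)}\ge\mathrm e^{-2}p^2$. Since $u,v\notin T$, the probability that one of them is in $T_H$ is less than $p^2/10$. Finally, $\mathrm e^{-2}-1/10>1/30$.
\end{proof}

\begin{claim}\label{clm:rest}
$\chi(G-T)\le\omega+(t-2)(60t-58)$.
\end{claim}

\begin{proof}
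Let $W\subseteq V(G)\setminus T$ be non-empty, and suppose it spans $m_W$ cross edges. By the orientation of Lemma~\ref{lem:orient}, at most $(t-2)|W\cap V(H)|$ of them are edges of $H-T_H$. Taking expectations and using Claim~\ref{clm:cross}, we get $m_Wp^2/30\le(t-2)p|W|$. That is, $m_W\le30(t-1)(t-2)|W|$.

The set $W$ also spans at most $(t-2)|W|$ vertical edges. So some vertex of $W$ is incident in $G[W]$ with at most $(t-2)(60t-58)$ edges that are not inner. It is incident with at most $\omega-1$ inner edges. As $W$ was arbitrary, greedy colouring gives the claim.
\end{proof}

By Claims~\ref{clm:T} and~\ref{clm:rest},
\[
\chi(G)\le\omega+(t-2)(20t^2+t-20)\le\omega+20t^3.\qedhere
\]
\end{proof}

The additive term cannot be made independent of $t$, even for graphs of large clique number.

\begin{theorem}\label{thm:lower}
For all integers $w\ge2$ and $c\ge1$ there is a ($P_{3^{c+1}}$, diamond)-free graph with clique number $w$ and chromatic number $w+c$.
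\end{theorem}

\begin{proof}
Let $\lambda(H)$ be the largest number of vertices in an induced path of $H$. Given a diamond-free graph $H$ with at least one edge, we construct a diamond-free graph $H'$ with
\[
\omega(H')=\omega(H),\qquad\chi(H')=\chi(H)+1,\qquad\lambda(H')+1\le3(\lambda(H)+1).
\]
Since $\lambda(K_w)=2$, applying this $c$ times to $K_w$ proves the theorem.

We define graphs $G_j$ with stable sets $S_j$. Let $G_0$ be a single vertex and $S_0=V(G_0)$. To form $G_{j+1}$, take a copy of $H$, called the \emph{top copy}. For each of its vertices $x$, add a disjoint copy $(G^x,S^x)$ of $(G_j,S_j)$ and make $x$ complete to $S^x$. Let $S_{j+1}=\bigcup_xS^x$. Put $k=\chi(H)$ and $H'=G_k$.

The graph $G_j-S_j$ is a disjoint union of copies of $H$, and no vertex of $S_j$ lies in a triangle. Hence $H'$ is diamond-free, $\omega(H')=\omega(H)$, and $\chi(H')\le k+1$.

We claim that every $k$-colouring of $G_j$ uses at least $j+1$ colours on $S_j$. This is clear for $j=0$. Suppose it holds for $j$, and that a $k$-colouring of $G_{j+1}$ uses at most $j+1$ colours on $S_{j+1}$. Then each of these colours appears on every $S^x$, and so none appears on the top copy. This contradicts $\chi(H)=k$, and proves the claim. Taking $j=k$ shows that $H'$ is not $k$-colourable.

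Finally we show by induction that $\lambda(G_j)\le3\lambda(H)+2$. Let $P$ be an induced path in $G_{j+1}$. If $P$ avoids the top copy, it lies in some $G^x$ and induction applies. Otherwise, since $x$ separates $G^x$ from the rest of the graph, $P$ consists of a subpath in the top copy and at most two end segments. Each end segment lies in some $G^x$ with $x\in V(P)$, and starts in $S^x$. As $x$ is complete to $S^x$, the segment has no second vertex in $S^x$, so the rest of it lies in one copy of $H$. Thus $P$ has at most $\lambda(H)+2(1+\lambda(H))$ vertices.
\end{proof}

\section{The Optimal $\chi$-Bound for Large Clique Number}\label{sec:near}

Our second main result says exactly when no additive term is needed.

\begin{theorem}\label{thm:near}
Let $F$ be a graph and let $n\ge4$. The class of $(F,K_n-e)$-free graphs is near optimal colourable if and only if every component of $F$ is a path on at most eight vertices.
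\end{theorem}

To colour with only $\omega$ colours, we must reuse the colours of the set $T$ of Lemma~\ref{lem:levels} on the large pieces. The next lemma lets us colour $T$ so that each colour stays available at many vertices of every large piece. It is the only place where the number eight is needed for the upper bound.

We say that a vertex $z$ outside a clique $Q$ \emph{touches $Q$ at $x$} if $x\in Q$ is adjacent to $z$ and $z$ is not complete to $Q$.

\begin{lemma}\label{lem:split}
For all $m\ge1$ and $n\ge4$ there is an integer $b>r$ with the following property. Let $G$ be $(mP_8,K_n-e)$-free, let $S$ be a stable set of $G$, and let $\mathcal Q$ be a family of pairwise disjoint, pairwise anti-complete cliques of $G-S$, each with at least $b$ vertices. Then $S$ can be partitioned into at most $b$ classes so that, for every class $S'$ and every $Q\in\mathcal Q$, there are at least $\lfloor(|Q|-b)/(r+1)\rfloor$ vertices of $Q$ at which no vertex of $S'$ touches $Q$.
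\end{lemma}

\begin{proof}
Let $\mu=30rm^2$, $\nu=\mu^2$ and $b=(r+1)^{(2\nu+m)^2}$, and note that $b\ge2\nu$. By Lemma~\ref{lem:clique}(b), for each $Q\in\mathcal Q$ at most one vertex of $S$ is complete to $Q$, and each vertex of $S$ touches $Q$ at no more than $r$ vertices.

Let $Q,R\in\mathcal Q$ be distinct. Vertices $x\in Q$ and $y\in R$ are \emph{linked} if some $z\in S$ touches $Q$ at $x$ and touches $R$ at $y$. For each linked pair we fix one such $z$, its \emph{link}. The vertex $x$ is \emph{heavy for $R$} if it is linked to at least $\mu$ vertices of $R$. A \emph{fan} at $Q$ consists of
\begin{itemize}
\item distinct vertices $x_1,\dots,x_\nu\in Q$,
\item distinct cliques $R_1,\dots,R_\nu\in\mathcal Q\setminus\{Q\}$, and
\item non-empty sets $Y_i\subseteq R_i$ such that every vertex of $Y_i$ is linked to $x_i$.
\end{itemize}

\begin{claim}\label{clm:fans}
There are no distinct $Q_1,\dots,Q_m\in\mathcal Q$, with a fan at each, such that every set $Y_i\subseteq R_i$ of every one of these fans satisfies the following: either $|Y_i|\ge\mu$, or no vertex of $Y_i$ is heavy for a member of $\{Q_1,\dots,Q_m\}\setminus\{R_i\}$.
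\end{claim}

\begin{proof}
Suppose that there are. A random \emph{arm} $(x,z,y,y')$ of a fan at $Q$ is obtained as follows. Choose $i\in\{1,\dots,\nu\}$ uniformly, and then choose $y\in Y_i$ and $y'\in R_i$ uniformly and independently. Let $x=x_i$, and let $z$ be the link of $x$ and $y$. We call $Q$ the \emph{centre} and $R_i$ the \emph{target} of the arm. Since $z$ touches $Q$ at $x$, any fixed vertex of $S$ equals $z$ with probability at most $r/\nu$.

Choose two arms from each of the $m$ fans, with all $2m$ choices independent. For each arm, the event that $z$ is adjacent to $y'$ has probability at most $r/b$. Now take an ordered pair of these arms: $A=(x,z,y,y')$ with centre $Q$ and target $R$, and $\tilde A=(\tilde x,\tilde z,\tilde y,\tilde y')$ with centre $\tilde Q$ and target $\tilde R$. Consider the following events.
\begin{enumerate}[(1)]
\item $R\in\{\tilde Q,\tilde R\}$. Given $\tilde A$, this has probability at most $2/\nu$.
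\item $\tilde z$ is complete to $Q$ or to $R$. Given $A$, this has probability at most $2r/\nu$.
\item $\tilde z$ touches $Q$ at $x$, or touches $R$ at $y'$. Given $\tilde A$, this has probability at most $r/\nu+r/b$.
\item $R\ne\tilde Q$ and $\tilde z$ touches $R$ at $y$. Condition on the index $i$ of $A$, and assume $R\ne\tilde Q$. If $|Y_i|\ge\mu$, then given $\tilde A$ the probability is at most $r/\mu$. Otherwise condition on $y$. The event forces $\tilde x$ to be linked to $y$, and $y$ is not heavy for $\tilde Q$. So the probability is at most $\mu/\nu\le r/\mu$.
\end{enumerate}
These four probabilities sum to at most $7r/\mu$. Over all arms and all ordered pairs, the total is at most
\[
2m\cdot\frac r\mu+2m(2m-1)\cdot\frac{7r}\mu\le\frac{28rm^2}\mu<1.
\]
So we can choose the arms so that none of these events occurs.

The $2m$ targets are then distinct from each other and from the centres. The vertex $z$ of each arm is adjacent to its own $x$ and $y$, and to no other vertex chosen from a member of $\mathcal Q$ in any arm. In particular the $8m$ chosen vertices are distinct. The two arms of each fan form a path
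\[
y',\ y,\ z,\ x,\ \tilde x,\ \tilde z,\ \tilde y,\ \tilde y'.
\]
Since $S$ is stable and the members of $\mathcal Q$ are pairwise anti-complete, these $m$ paths induce $mP_8$, a contradiction.
\end{proof}

\begin{claim}\label{clm:Konig}
Let $\mathcal Q'\subseteq\mathcal Q$, and for each $Q\in\mathcal Q'$ let $B_Q$ be a bipartite graph with sides $Q$ and $\mathcal Q'\setminus\{Q\}$. Suppose that fewer than $m$ of these graphs have a matching of size $\nu$. Then there are sets $E_Q\subseteq Q$ with $|E_Q|<\nu$, and a partition of $\mathcal Q'$ into at most $2\nu+m$ groups, such that $x\in E_Q$ whenever $xR$ is an edge of $B_Q$ and $R$ is in the same group as $Q$.
\end{claim}

\begin{proof}
If $B_Q$ has a matching of size $\nu$, put $Q$ in a group by itself and let $E_Q=\emptyset$. For every other $Q$, K\H{o}nig's theorem gives a vertex cover $E_Q\cup\mathcal F_Q$ of $B_Q$ of size less than $\nu$, where $E_Q\subseteq Q$ and $\mathcal F_Q\subseteq\mathcal Q'$. Form a graph on these remaining cliques by joining $Q$ to those in $\mathcal F_Q$. Each of its subgraphs has average degree less than $2\nu$, so it is $2\nu$-colourable. Its colour classes are the remaining groups.
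\end{proof}

We apply Claim~\ref{clm:Konig} twice. First take $\mathcal Q'=\mathcal Q$, and let $xR$ be an edge of $B_Q$ when $x$ is heavy for $R$. A matching of size $\nu$ gives a fan at $Q$ with all $|Y_i|\ge\mu$. By Claim~\ref{clm:fans}, this happens for fewer than $m$ cliques. We obtain groups and sets $E_Q$ such that no vertex of $Q\setminus E_Q$ is heavy for another clique in the group of $Q$.

Next let $\mathcal Q'$ be one of these groups, and let $xR$ be an edge of $B_Q$ when $x$ is linked to a vertex of $R\setminus E_R$. A matching of size $\nu$ now gives a fan at $Q$ in which each $Y_i$ is a single vertex, and this vertex is heavy for no member of $\mathcal Q'\setminus\{R_i\}$. By Claim~\ref{clm:fans}, this too happens for fewer than $m$ cliques. We obtain sets $E'_Q$ and a partition of $\mathcal Q'$ into subgroups.

Put $Q^\circ=Q\setminus(E_Q\cup E'_Q)$. There are at most $(2\nu+m)^2$ subgroups in all. If $Q$ and $R$ are distinct members of one subgroup, then no vertex of $Q^\circ$ is linked to a vertex of $R^\circ$. Divide each $Q^\circ$ into blocks $Q^1,\dots,Q^{r+1}$, each of size at least $\lfloor(|Q|-b)/(r+1)\rfloor$.

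Consider $z\in S$ and a subgroup $\mathcal R$. There is at most one $Q\in\mathcal R$ that $z$ touches at a vertex of $Q^\circ$, and $z$ touches it at no more than $r$ vertices. So we can choose $j(z,\mathcal R)\in\{1,\dots,r+1\}$ such that $z$ touches no $Q\in\mathcal R$ at a vertex of $Q^{j(z,\mathcal R)}$. Partition $S$ according to the vector $(j(z,\mathcal R))_{\mathcal R}$. This gives at most $b$ classes. For each class and each $Q\in\mathcal Q$, some block of $Q$ is touched by no vertex of the class, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
We first prove necessity. If $F$ has a cycle, then the class includes all graphs of girth greater than $|V(F)|$. These are triangle-free and have unbounded chromatic number \cite{Er59}.

Suppose that $F$ is a forest with a vertex of degree at least three, so that it contains a claw. This case is due to Ju and Huang \cite{JH25}, and we include a short argument. For $w\ge2$, subdivide one edge of $K_{w,w}$. The resulting graph is triangle-free and has maximum degree $w$, so its line graph is (claw, diamond)-free with clique number $w$. It has $w^2+1$ edges and no matching of size $w+1$, so its line graph is not $w$-colourable.

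If $F$ contains $P_9$, then Theorem~\ref{thm:lower} with $c=1$ gives a graph in the class with $\chi=\omega+1$ for every $\omega\ge2$. This proves necessity.

Now suppose that $F$ has $m$ components, each a path on at most eight vertices, and let $G$ be $(F,K_n-e)$-free. Then $G$ is $mP_8$-free and hence $P_{9m}$-free. Let $d=d(9m,n)$ and $T,L_1,\dots,L_d$ be given by Lemma~\ref{lem:levels}, and let $b$ be given by Lemma~\ref{lem:split}. Put
\[
D=db^d+rd,\qquad c=D+b+(r+1)(D+rd),\qquad k=\max\{c,\omega(G)\}.
\]
The constant $c$ depends only on $m$ and $n$. We show that $G$ is $k$-colourable.

Partition $T$ into $d$ stable sets. For each such set $S$ and each $i$, apply Lemma~\ref{lem:split} to $S$ and the pieces of $L_i$ that have at least $b$ vertices. Take the common refinement of the $d$ resulting partitions of $S$, and give each class its own colour. This colours $T$ properly with at most $db^d$ colours, so that:
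\begin{itemize}
\item[($*$)] for every colour $a$ and every piece $Q$ with $|Q|\ge b$, there are at least $\lfloor(|Q|-b)/(r+1)\rfloor$ vertices of $Q$ at which no vertex of $T$ with colour $a$ touches $Q$.
\end{itemize}

We now colour the pieces of $L_1,\dots,L_d$ in this order, one piece at a time. Let $Q$ be the next piece. A colour is \emph{available} at $x\in Q$ if no coloured neighbour of $x$ has it. By Lemma~\ref{lem:levels}(3), at most $D$ colours are unavailable at each vertex of $Q$. So if $|Q|\le k-D$ we can colour $Q$ greedily.

Suppose that $|Q|>k-D$. Then $|Q|\ge b$ and $\lfloor(|Q|-b)/(r+1)\rfloor\ge D+rd$. Let $Z$ be the set of coloured vertices complete to $Q$, and let $A$ be the set of colours not used on $Z$. By Lemma~\ref{lem:clique}(b), $Q\cup Z$ is a clique, so $|A|\ge k-|Z|\ge|Q|$.

Let $a\in A$. No vertex of colour $a$ is complete to $Q$. So by ($*$), at least $D+rd$ vertices of $Q$ have no neighbour of colour $a$ in $T$. By Lemma~\ref{lem:levels}(3), at most $d$ vertices of colour $a$ outside $T$ have a neighbour in $Q$. Each of them has at most $r$ neighbours in $Q$, by Lemma~\ref{lem:clique}(b). Hence $a$ is available at $D$ or more vertices of $Q$.

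We check Hall's condition for choosing distinct available colours for the vertices of $Q$. Let $W\subseteq Q$ be non-empty. If $|W|\le|Q|-D$, then any one vertex of $W$ has at least $|A|-D\ge|W|$ available colours. Otherwise $|Q\setminus W|<D$, so every colour of $A$ is available at some vertex of $W$, and $|A|\ge|W|$. By Hall's theorem the colouring extends to $Q$. Therefore $\chi(G)\le k$.
\end{proof}

\section{Conclusion}\label{sec:conclude}

We have shown that $\chi-\omega$ is bounded on $(P_t,K_n-e)$-free graphs for all $t$ and $n$, and that for $n\ge4$ it vanishes at large clique number exactly when $t\le8$. By Theorem~\ref{thm:near}, the only cases of the classification in \cite{JH24} that remain open are instances of the Gy\'arf\'as--Sumner conjecture.

Some quantitative questions remain. Let $c_t$ be the maximum of $\chi-\omega$ over all ($P_t$, diamond)-free graphs. The triangle-free Ramsey graphs of Kim \cite{Ki95} have $\Omega(a^2/\log a)$ vertices and no stable set of size $a$, so they are $P_{2a}$-free and have chromatic number $\Omega(a/\log a)$. Hence $c_t$ lies between $\Omega(t/\log t)$ and $20t^3$. What is its order of growth? If only graphs of arbitrarily large clique number are considered, our lower bound is $\lfloor\log_3t\rfloor-1$, and we do not know whether a logarithmic upper bound holds. Finally, it would be interesting to find the least $c$ such that all ($P_8$, diamond)-free graphs satisfy $\chi\le\max\{c,\omega\}$. The complement of the Schl\"afli graph shows that $c\ge6$.

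\begin{thebibliography}{99}

\bibitem{ACK25} C.~U. Angeliya, A.~Char and T.~Karthick. On near optimal colorable graphs. arXiv:2505.13932, 2025.

\bibitem{AKH25} C.~U. Angeliya, T.~Karthick and S.~Huang. $(P_2+P_4,K_4-e)$-free graphs are nearly $\omega$-colorable. arXiv:2501.02543, 2025.

\bibitem{BM08} J.~A. Bondy and U.~S.~R. Murty. \emph{Graph Theory}. Springer, 2008.

\bibitem{BBDGTT23} \'E.~Bonnet, R.~Bourneuf, J.~Duron, C.~Geniet, S.~Thomass\'e and N.~Trotignon. A tamed family of triangle-free graphs with unbounded chromatic number. Preprint, 2023.

\bibitem{CHM21} K.~Cameron, S.~Huang and O.~Merkel. An optimal $\chi$-bound for ($P_6$, diamond)-free graphs. \emph{J. Graph Theory} 97:451--465, 2021.

\bibitem{CK23} A.~Char and T.~Karthick. On graphs with no induced $P_5$ or $K_5-e$. arXiv:2308.08166, 2023.

\bibitem{Er59} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.} 11:34--38, 1959.

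\bibitem{GRS82} F.~Galvin, I.~Rival and B.~Sands. A Ramsey-type theorem for traceable graphs. \emph{J. Combin. Theory Ser. B} 33:7--16, 1982.

\bibitem{GHJM23} J.~Goedgebeur, S.~Huang, Y.~Ju and O.~Merkel. Colouring graphs with no induced six-vertex path or diamond. \emph{Theoret. Comput. Sci.}, 2023. arXiv:2106.08602.

\bibitem{Gy87} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.} 19:413--441, 1987.

\bibitem{HZZ26} S.~Huang, Y.~Zhou and Y.~Zhou. A quasi-polynomial $\chi$-bound for $P_6$-free graphs. arXiv:2610.33407, 2026.

\bibitem{JH24} Y.~Ju and S.~Huang. Near optimal colourability on hereditary graph families. \emph{Theoret. Comput. Sci.} 993:114465, 2024.

\bibitem{JH25} Y.~Ju and S.~Huang. Near optimal colourability on $(H,K_n-e)$-free graphs. As cited in \cite{ACK25}.

\bibitem{Ki95} J.~H. Kim. The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$. \emph{Random Structures Algorithms} 7:173--207, 1995.

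\bibitem{LW26} K.~Lan and H.~Wang. An optimal $\chi$-bound for $\{P_7,\text{diamond}\}$-free graphs. arXiv:2611.03083, 2026.

\bibitem{Ng25} T.~H. Nguyen. Polynomial $\chi$-boundedness for excluding $P_5$. arXiv:2512.24907.

\bibitem{SR19} I.~Schiermeyer and B.~Randerath. Polynomial $\chi$-binding functions and forbidden induced subgraphs: a survey. \emph{Graphs Combin.} 35:1--31, 2019.

\end{thebibliography}

\end{document}
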